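\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Conventions}

\begin{document}

\title[Oligomorphic groups and conjugacy]{Oligomorphic groups, their elements, and the complexity of conjugacy}
\author{Claude}
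\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\mathrm{Aut}(M)$ be an oligomorphic group with no algebraicity. We determine the Borel complexity of conjugacy in $G$, and of topological isomorphism between the pointed groups $(G,g)$. The dividing line is monadic stability.

1. If $M$ is not monadically stable, then both relations are Borel complete. This applies whenever $G$ is primitive and is not the full symmetric group.

2. If $M$ is monadically stable, then both relations are Borel bireducible with the result of applying the Friedman--Stanley jump finitely many times to equality on the reals. The number of jumps can be read off from $G$, and every number occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\it Background.} A closed subgroup $G$ of $\Sym(\omega)$ is \emph{oligomorphic} if it has finitely many orbits on $\omega^n$ for every $n$. Equivalently, $G=\Aut(M)$ for an $\aleph_0$-categorical structure $M$. It has \emph{no algebraicity} if the pointwise stabiliser of each finite set has only infinite orbits outside that set. The basic examples come from Fra\"iss\'e limits of strong amalgamation classes in finite relational signatures.

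Two classification problems for these groups have been studied by means of Borel reducibility. The first is to classify the groups themselves. Nies, Schlicht and Tent \cite{NST} proved that their topological isomorphism relation is essentially countable. Nies and Paolini \cite{NP} proved that it is smooth on the groups with no algebraicity; see \cite{FP} for related results. They also proposed to look for \emph{dividing lines} in the sense of classification theory: structural properties whose presence makes a classification problem tame, and whose absence makes it wild.

The second problem is to classify the elements of a fixed group up to conjugacy. For $\Sym(\omega)$ the cycle type does this. Conjugacy is Borel complete, that is, as hard as isomorphism of arbitrary countable structures, for the automorphism groups of $(\QQ,<)$ \cite{Foreman}, of the atomless Boolean algebra \cite{CG}, and of the random graph \cite{CES}. Coskey and Ellis \cite{CE1,CE2} went through many further homogeneous graphs, digraphs and orders. These results rest on constructions adapted to the structure at hand, or on extension hypotheses that have to be checked for it.

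\medskip

\noindent{\it Results.} We solve the second problem for all oligomorphic groups with no algebraicity, by exhibiting a dividing line. For $g,h\in G$ write $g\sim_G h$ if $g$ and $h$ are conjugate in $G$. Write $g\approx_G h$ if the pointed topological groups $(G,g)$ and $(G,h)$ are isomorphic.

A structure is \emph{monadically stable} if every expansion of every model of its theory by unary predicates is stable. An infinite $\aleph_0$-categorical structure of this kind has a finite \emph{depth} $d\geq1$, which measures how deeply wreath products are nested in its automorphism group (Definition~\ref{df:depth}). Let $F_0$ be equality on $2^\omega$, and let $F_{n+1}$ be the Friedman--Stanley jump of $F_n$. Thus $F_1$ is equality of countable sets of reals.

\begin{theorem}\label{th:main}
Let $G=\Aut(M)$ be an oligomorphic group with no algebraicity.
\begin{enumerate}[(a)]
\item If $M$ is not monadically stable, then $\sim_G$ and $\approx_G$ are Borel complete.
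\item If $M$ is monadically stable of depth $d$, then $\sim_G$ and $\approx_G$ are Borel bireducible with $F_{d-1}$.
\end{enumerate}
\end{theorem}

Part (a) is Theorem~\ref{th:complete}, and part (b) follows from Theorem~\ref{th:stable}. The iterated wreath product of $d$ copies of $\Sym(\omega)$ has depth $d$ and no algebraicity. So the complexities that occur are precisely
\[F_0<_BF_1<_BF_2<_B\cdots\qquad\text{and the Borel complete one.}\]
For instance, conjugacy is never bireducible with $E_0$, with $E_\infty$, or with an infinite iterate of the jump. The following consequences need no model theory to state.

\begin{corollary}\label{cor:main}
Let $G$ be an oligomorphic group with no algebraicity.
\begin{enumerate}[(a)]
\item Conjugacy in $G$ is either Borel or Borel complete.
\item It is smooth if and only if $G$ has a subgroup of finite index of the form $\Sym(X_1)\times\dots\times\Sym(X_k)$, for a partition of $\omega$ into infinite sets $X_i$.
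\item If $G$ is primitive and $G\neq\Sym(\omega)$, then it is Borel complete.
\end{enumerate}
\end{corollary}

In particular, isomorphism on the smooth class of \cite{NP} becomes Borel complete once a single group element is named.

The proof of Theorem~\ref{th:main}(a) codes a linear order into the set of fixed points of an automorphism. The idea of coding by a distinguished substructure appears in \cite{CES,CE1,CE2}, where one needs a canonical way to extend automorphisms. Theorem~\ref{th:fixed} provides what is needed for every $M$ with no algebraicity. It is a construction in the style of Ehrenfeucht and Mostowski, with extreme amenability in the role of Ramsey's theorem. The same construction replaces each point by a prescribed finite number of twins. These numbers act as colours, and colours are what the configurations of Baldwin and Shelah \cite{BS} need in order to carry information.

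\medskip

\noindent{\it Discussion.} We do not settle the case of groups with algebraicity, and we prove nothing new about isomorphism of unpointed groups. With algebraicity, Theorem~\ref{th:main} is false as stated: the action of $\Sym(\omega)$ on pairs does not give a monadically stable structure, yet conjugacy in this group is smooth. A general dividing line would have to be invariant under bi-interpretability. It would also have to account for the general linear group in countable dimension over a finite field. There the fixed points of an automorphism carry nothing but a dimension, so coding by fixed points cannot work.

\medskip

\noindent\emph{Structure of the paper.} Section~\ref{s:prelim} states the results we quote. Section~\ref{s:fixed} builds automorphisms with prescribed fixed points. Section~\ref{s:complete} uses them to prove Borel completeness. Section~\ref{s:stable} treats the monadically stable case and derives Corollary~\ref{cor:main}.

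\begin{convention}
Permutation groups are closed, and isomorphisms of groups are topological. Except in Fact~\ref{fa:LB} and Section~\ref{s:stable}, where finite domains are allowed, $M$ is a countably infinite $\aleph_0$-categorical structure and $G=\Aut(M)$. By $\NN_G$ we denote the normaliser of $G$ in the symmetric group on its domain. We write $\Aut(\QQ)$ for $\Aut(\QQ,<)$.
\end{convention}

\section{Some relevant concepts}\label{s:prelim}

\subsection{Normalisers}
The first fact turns $\approx_G$ into an orbit equivalence relation.

\begin{fact}[{\cite[Fact~3.3, Theorem~3.4, Theorem~5.6]{NP}}]\label{fa:NP}\
\begin{enumerate}[(i)]
\item $\NN_G$ consists of the permutations of $M$ that preserve, for every $n$, the relation of having the same type between $n$-tuples.
\item If $M$ is interdefinable with a structure in a finite signature, then $\NN_G/G$ is finite.
\item If $G$ has no algebraicity, then every continuous automorphism of $G$ is conjugation by an element of $\NN_G$.
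\end{enumerate}
\end{fact}

So if $G$ has no algebraicity, then $\approx_G$ is conjugacy by elements of $\NN_G$. Both $\sim_G$ and $\approx_G$ are then induced by closed subgroups of $\Sym(\omega)$, and hence are Borel reducible to isomorphism of countable structures.

\subsection{Borel reducibility}
For background see \cite{Gao}. The jump of an equivalence relation $E$ on $X$ is the relation on $X^\omega$ which holds between two sequences if they meet the same $E$-classes. Friedman and Stanley \cite{FS} proved that the relations $F_n$ are strictly increasing, and that isomorphism of countably infinite linear orders is Borel complete. An equivalence relation is \emph{potentially} $\mathbf{\Pi}^0_n$ if it is $\mathbf{\Pi}^0_n$ for some Polish topology with the given Borel sets.

\begin{fact}[\cite{HKL}]\label{fa:HKL}
Let $E$ be induced by a Borel action of a closed subgroup of $\Sym(\omega)$. Then $E\leq_BF_n$ if and only if $E$ is potentially $\mathbf{\Pi}^0_{n+2}$.
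\end{fact}

\subsection{Monadic stability}
In the next fact, case (i) is Simon's theorem \cite{Simon} that instability is witnessed in single variables. Case (ii) is the theorem of Baldwin and Shelah \cite{BS} that a stable theory which is not monadically stable admits coding; see also \cite{Braunfeld}.

\begin{fact}\label{fa:BS}
Suppose that $M$ is not monadically stable. Then in some model of $\Th(M)$ there are a finite tuple $\bar e$ and single elements $a_i,b_j,c_{ij}$ $(i,j\in\omega)$ such that one of the following holds for some formula $\varphi$.
\begin{enumerate}[(i)]
\item (Order.) $\varphi(a_i,b_j,\bar e)$ holds if and only if $i<j$.
\item (Coding.) $\varphi(a_i,b_j,c_{kl},\bar e)$ holds if and only if $(i,j)=(k,l)$.
\end{enumerate}
\end{fact}

Let $\KK$ be the least class of permutation groups that contains the trivial group on one point and is closed under the following operations: isomorphism of permutation groups, finite direct products acting on disjoint unions, the wreath product $H\mapsto H\wr\Sym(\omega)$ acting on infinitely many copies of the domain, and passing to a supergroup of finite index.

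\begin{fact}[Lachlan \cite{Lachlan}, Bodor \cite{Bodor}]\label{fa:LB}
An $\aleph_0$-categorical (possibly finite) structure is monadically stable if and only if its automorphism group is in $\KK$. Every such structure is interdefinable with one in a finite signature.
\end{fact}

\subsection{Extreme amenability}
A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point.

\begin{fact}[{\cite{Pestov}, \cite[Section 6]{KPT}}]\label{fa:EA}
$\Aut(\QQ)$ is extremely amenable. The class of extremely amenable groups is closed under products and extensions.
\end{fact}

\section{A general result on fixed points}\label{s:fixed}

Let $S$ be a countable set, whose elements we call \emph{sites}. Let $\Lambda_0$ be an extremely amenable group acting continuously on the discrete set $S$. The wreath product
\[\Lambda=\Aut(\QQ)^S\rtimes\Lambda_0\]
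acts on $S\times\QQ$. Here $\Lambda_0$ moves the first coordinate, and the factor with index $p$ moves the points of $\{p\}\times\QQ$.

\begin{definition}
A \emph{pattern} is a $\Lambda_0$-invariant set $\Sigma$ of formulas in variables $(x_p)_{p\in S}$ such that every finite subset of $\Sigma$ is satisfied in $M$ by pairwise distinct elements.
\end{definition}

Given a family $(x_{p,j})_{p\in S,\,j\in\QQ}$, a \emph{transversal} is a subfamily with one member for each site. For $m\in\omega^S$ let
\[B_p=\{x_{p,j}\colon j=1,\dots,m(p)\},\qquad P_m=\bigcup_{p\in S}B_p.\]
We call $B_p$ the \emph{cluster} at $p$. It is empty if $m(p)=0$.

\begin{theorem}\label{th:fixed}
Suppose that $G$ has no algebraicity, and let $\Sigma$ be a pattern. There are pairwise distinct elements $x_{p,j}$ in a model of $\Th(M)$, and a Borel map $m\mapsto g_m$ from $\omega^S$ to $G$, with the following properties.
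\begin{enumerate}[(a)]
\item Every transversal satisfies $\Sigma$.
\item $\Lambda$ acts on the set of all $x_{p,j}$ by elementary maps.
\item There is an elementary bijection from $P_m$ onto the set of fixed points of $g_m$.
\item If $m$ and $m'$ are in the same $\Lambda_0$-orbit, then $g_m\sim_Gg_{m'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each formula $\psi(y,\bar z)$ and each $j\in\QQ$, introduce a function symbol $f_{\psi,j}$ of arity $|\bar z|$. Let $\TT$ be the set of formal terms built with these symbols from the symbols $x_{p,j}$. The group $\Lambda^*=\Lambda\times\Aut(\QQ)$ acts on $\TT$: the first factor acts on the $x_{p,j}$, and the second acts on the rational index of every function symbol. All stabilisers are open. We regard the terms as variables. Then $\Lambda^*$ acts continuously on the compact space of complete types of $\Th(M)$ in the variables $\TT$.

Let $Z$ be the set of those types which assert that
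\begin{enumerate}[(1)]
\item distinct terms have distinct values;
\item every transversal satisfies $\Sigma$;
\item if $\psi(y,\bar\tau)$ has a solution that is not an entry of $\bar\tau$, then $\psi(f_{\psi,j}(\bar\tau),\bar\tau)$ holds, for all $\psi$, $j$ and tuples of terms $\bar\tau$.
\end{enumerate}
This set is closed and $\Lambda^*$-invariant.

\smallskip
\noindent{\bf Claim.} \emph{$Z$ is nonempty.}
\smallskip

\noindent By compactness it suffices to satisfy finitely many of the conditions in $M$. Say they involve a finite set of terms closed under subterms, a finite set $S_0$ of sites, a finite set $J$ of rationals, and a finite set $\Sigma_0\subseteq\Sigma$.

Choose distinct elements $(u_p)_{p\in S_0}$ that satisfy $\Sigma_0$. Now treat the sites of $S_0$ one after another. When the turn of $p$ comes, consider the type of $u_p$ over all the other elements currently chosen. It has infinitely many realisations because $G$ has no algebraicity. Replace $u_p$ by $|J|$ distinct realisations, and let these be the values of the $x_{p,j}$ with $j\in J$. After each step, every way of picking one element for each site gives a tuple with the original type. So (2) holds at the end.

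Next assign values to the remaining terms, subterms first. If $\psi(y,\bar\tau)$ has a solution outside $\bar\tau$, then it has infinitely many, again because there is no algebraicity. In this case give $f_{\psi,j}(\bar\tau)$ a solution that has not been used so far. Otherwise give it any unused value. This shows the claim.

\smallskip
By Fact~\ref{fa:EA} the group $\Lambda^*$ is extremely amenable, so it fixes a type in $Z$. Realise this type, and use (1) to identify each term with its value. Then $\Lambda^*$ acts on $\TT$ by elementary maps. In particular (a) and (b) hold.

Let $\TT_m$ be the closure of $P_m$ under the symbols $f_{\psi,j}$ with $j\in\ZZ$. By (3) and the Tarski--Vaught test, $\TT_m$ is a countable model of $\Th(M)$. The element $(1,\,j\mapsto j+1)$ of $\Lambda^*$ restricts to an automorphism $\sigma_m$ of $\TT_m$. It fixes $P_m$ pointwise. It moves every other term, since it changes the outermost function symbol.

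Fix enumerations of $\TT$ and $M$. Since $M$ is $\aleph_0$-categorical, the back-and-forth construction that always makes the least possible choice yields an isomorphism $h_m\colon\TT_m\to M$, and $h_m$ depends on $m$ in a Borel way. Let $g_m=h_m\sigma_mh_m^{-1}$. Then (c) holds. If $m'=\lambda\cdot m$ with $\lambda\in\Lambda_0$, then $\lambda$ maps $\TT_m$ isomorphically onto $\TT_{m'}$ and conjugates $\sigma_m$ to $\sigma_{m'}$. This gives (d).
\end{proof}

To read information off the fixed points, we use the following notions.

\begin{definition}
Distinct elements $x,y$ of $P_m$ are \emph{twins} if they have the same type over $P_m\setminus\{x,y\}$. A \emph{component} of $P_m$ is a connected component of the graph formed by the pairs of twins.

A \emph{similarity} is a bijection $\pi\colon P_m\to P_{m'}$ such that two finite tuples have the same type if and only if their images do.
\end{definition}

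\begin{lemma}\label{lem:sim}\
\begin{enumerate}[(i)]
\item Each nonempty cluster is contained in a component.
\item A similarity maps components onto components.
\item If $g_m\approx_Gg_{m'}$, then there is a similarity $P_m\to P_{m'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $1\leq j<m(p)$. Some element of $\Aut(\QQ)$ sends $j$ to $j+1$ and fixes each of $1,\dots,m(p)$ other than $j$ and $j+1$. Let it act at the site $p$ only. By Theorem~\ref{th:fixed}(b), $x_{p,j}$ and $x_{p,j+1}$ are twins.

(ii) Being twins is defined in terms of equality of types.

(iii) By Fact~\ref{fa:NP}(iii), some $\nu\in\NN_G$ conjugates $g_m$ to $g_{m'}$. It maps the fixed points of $g_m$ onto those of $g_{m'}$. Now apply Fact~\ref{fa:NP}(i) and Theorem~\ref{th:fixed}(c).
\end{proof}

\section{The Borel complete case}\label{s:complete}

In this section $G$ has no algebraicity and $M$ is not monadically stable. Fix $\varphi$ and $\bar e=(e_1,\dots,e_r)$ as in Fact~\ref{fa:BS}; we may assume that the $e_i$ are distinct.

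We first turn a countably infinite linear order $I$ into a colouring of $\QQ$. Let $\eta$ be a copy of $\QQ$ coloured with the numbers $2$ and $5$, both colours being dense. Form the ordered sum
\[\eta+\{*\}+\sum_{i\in I}\big(\eta+\{i\}+\eta\big),\]
and give colour $4$ to the point $*$ and colour $3$ to the points of $I$. This is a countable dense order without endpoints. Identifying it with $\QQ$ by back-and-forth, we obtain a colouring $\chi_I\colon\QQ\to\{2,3,4,5\}$ that depends on $I$ in a Borel way. The colours $2$ and $5$ are dense. Moreover, $I\cong I'$ if and only if some element of $\Aut(\QQ)$ carries $\chi_I$ to $\chi_{I'}$.

In each of the two cases of Fact~\ref{fa:BS} we now define $S$, $\Lambda_0$, a pattern $\Sigma$, and a function $m_I\in\omega^S$. The sites will be named after the elements in that fact, and we write $p$ for the variable $x_p$. The sites $e_1,\dots,e_r$ are called \emph{parameter sites}. They are fixed by $\Lambda_0$, and $m_I(e_i)=10$. We let $E$ be the union of their clusters. All other values of $m_I$ will be $0$ or between $2$ and $9$.

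Since a nonempty cluster has at least two elements, we can use the following notation. When two elements $x,y$ from different clusters are under discussion, the name of a site inside a formula stands for an element of its cluster that is different from $x$ and $y$.

\subsection{The order case}
Let $S$ consist of the parameter sites and of sites $a_s,b_s$ for $s\in\QQ$. Let $\Lambda_0=\Aut(\QQ)$ act on the indices. Let $\Sigma$ contain $\varphi(a_s,b_t,\bar e)$ for $s<t$, and $\neg\varphi(a_s,b_t,\bar e)$ for $s>t$.

This is a pattern. Indeed, in Fact~\ref{fa:BS}(i) the $a_i$ are pairwise distinct, and so are the $b_j$. Given finitely many rationals, assign to them successive long intervals of $\omega$, and pick one $a_i$ and one $b_j$ from each interval, avoiding $\bar e$ and all earlier choices.

Define
\[(m_I(a_s),m_I(b_s))=\begin{cases}(\chi_I(s),0)&\text{if }\chi_I(s)\neq5,\\ (0,5)&\text{if }\chi_I(s)=5.\end{cases}\]
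Thus each rational $s$ carries exactly one nonempty cluster, and its size is $\chi_I(s)$.

\begin{lemma}\label{lem:order}
In the order case, if there is a similarity $P_{m_I}\to P_{m_{I'}}$, then $I\cong I'$.
\end{lemma}

\begin{proof}
We first show that an element $x$ outside $E$ has no twin $y$ in another cluster. Suppose that $x\in B_{a_s}$; the case $x\in B_{b_s}$ is symmetric. Either $y\in E$, or the cluster of $y$ is carried by a rational $i\neq s$. Choose $t<s<t'$ of colour $5$, with $i\notin[t,t']$ in the second case. Then
\[\neg\varphi(x,b_t,\bar e)\wedge\varphi(x,b_{t'},\bar e).\]
On the other hand, some element of $\Lambda$ fixes $y$ and $E$ pointwise, and sends the chosen element of $B_{b_t}$ to the chosen element of $B_{b_{t'}}$. So $\varphi(y,b_t,\bar e)\leftrightarrow\varphi(y,b_{t'},\bar e)$, and $y$ is not a twin of $x$.

By Lemma~\ref{lem:sim}(i), the components of size less than $10$ are therefore exactly the nonempty clusters outside $E$. So a similarity preserves $E$, and induces a bijection $\pi\colon\QQ\to\QQ$ with $\chi_{I'}\circ\pi=\chi_I$.

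Call $(s,t)$ a \emph{mixed pair} if $\chi_I(s)\neq5=\chi_I(t)$. For a mixed pair, consider the type over $E$ of an element of $B_{a_s}\times B_{b_t}$. By Theorem~\ref{th:fixed}(b) it depends only on whether $s<t$, and by Theorem~\ref{th:fixed}(a) the two possible types differ. A similarity preserves equality of types over $E$. Hence $\pi$ either preserves the order of all mixed pairs, or reverses the order of all of them. Since the colours $2$ and $5$ are dense, $\pi$ is increasing or decreasing. In both colourings the unique point of colour $4$ lies below the points of colour $3$. So $\pi$ is increasing, and $I\cong I'$.
\end{proof}

\subsection{The coding case}
Let $S$ consist of the parameter sites and of sites $a_s,b_t,c_{st}$ for $s,t\in\QQ$. Let $\Lambda_0=\Aut(\QQ)\times\Aut(\QQ)$. The first factor, the \emph{row group}, acts on the index $s$. The second, the \emph{column group}, acts on the index $t$. Let $\Sigma$ say that
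\[\varphi(a_s,b_t,c_{s't'},\bar e)\text{ holds if and only if }(s,t)=(s',t').\]

This is a pattern as well. In Fact~\ref{fa:BS}(ii) each of the families $(a_i)$, $(b_j)$, $(c_{ij})$ is injective. So among the first $N$ rows and columns there are at most $3N$ coincidences between members of different families. Each of them involves at least one row and one column. Choose $n$ rows and $n$ columns at random. The probability that one of these coincidences survives is at most $3N(n/N)^2$, and the probability that some $e_i$ occurs is at most $3rn/N$. For large $N$ we thus obtain an $n\times n$ subarray whose elements are distinct from each other and from $\bar e$.

Define $m_I(a_s)=\chi_I(s)$ and $m_I(b_t)=6$. Let $m_I(c_{st})$ be $7$, $8$ or $9$ according as $s<t$, $s=t$ or $s>t$.

\begin{lemma}\label{lem:coding}
In the coding case, if there is a similarity $P_{m_I}\to P_{m_{I'}}$, then $I\cong I'$.
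\end{lemma}

\begin{proof}
Suppose that $x\in B_p$ and $y\in B_q$ are twins, where $p\neq q$ and $p$ is not a parameter site. We derive a contradiction.

Let $p=c_{st}$. Then $\varphi(a_s,b_t,y,\bar e)$ holds, and it fails as soon as $s$ or $t$ is changed, because this is so for $x$. By $\Sigma$, the site $q$ is not of the form $c_{s't'}$. So $q$ is fixed by the row group or by the column group. By Theorem~\ref{th:fixed}(b) we can then change $s$, or change $t$, without affecting the truth of the formula. This is a contradiction.

Let $p=a_s$. By the previous case, $q$ is not of the form $c_{s't'}$. We have $\varphi(y,b_t,c_{st},\bar e)$, and $\neg\varphi(y,b_t,c_{s't},\bar e)$ for $s'\neq s$. By $\Sigma$, the site $q$ is not of the form $a_{s'}$. So $q$ is fixed by the row group. This group fixes $b_t$ and moves $c_{st}$ to $c_{s't}$, which is again a contradiction. The case $p=b_t$ is symmetric.

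As before, it follows that a similarity preserves $E$ and permutes the remaining clusters, preserving their sizes. In particular it induces a bijection $\pi$ of the rows with $\chi_{I'}\circ\pi=\chi_I$, and a bijection $\rho$ of the columns.

Consider the triples of sites $(a_s,b_t,c_{s't'})$. Call two of them equivalent if triples of elements from their clusters have the same type over $E$. By Theorem~\ref{th:fixed}(b) this does not depend on the choice of elements, and each class is $\Lambda_0$-invariant. The triples with $(s,t)=(s',t')$ form one $\Lambda_0$-orbit, and $\varphi$ separates them from the others. So they form a class, and in this class each site $c_{s't'}$ occurs once. In any other class each site $c_{s't'}$ occurs infinitely often, since we can move $s$ or $t$ while fixing $s'$ and $t'$. The similarity therefore preserves the first class. This means that it maps the cluster at $c_{st}$ to the cluster at $c_{\pi(s)\rho(t)}$.

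Comparing sizes, we see that $s=t$ if and only if $\pi(s)=\rho(t)$, and that $s<t$ if and only if $\pi(s)<\rho(t)$. Hence $\pi=\rho$ is increasing, and $I\cong I'$.
\end{proof}

\begin{theorem}\label{th:complete}
If $G$ has no algebraicity and $M$ is not monadically stable, then $\sim_G$ and $\approx_G$ are Borel complete.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:fixed} to the pattern for the case of Fact~\ref{fa:BS} that holds, and consider the Borel map $I\mapsto g_{m_I}$.

Suppose that $I\cong I'$. Some element of $\Aut(\QQ)$ carries $\chi_I$ to $\chi_{I'}$. Letting it act on all indices, we see that $m_I$ and $m_{I'}$ are in the same $\Lambda_0$-orbit. So $g_{m_I}\sim_Gg_{m_{I'}}$, and hence also $g_{m_I}\approx_Gg_{m_{I'}}$.

Conversely, if $g_{m_I}\approx_Gg_{m_{I'}}$, then $I\cong I'$ by Lemma~\ref{lem:sim}(iii) and Lemma~\ref{lem:order} or~\ref{lem:coding}. So the map reduces isomorphism of linear orders to both relations.
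\end{proof}

\section{The monadically stable case}\label{s:stable}

In this section $G$ belongs to the class $\KK$ of Fact~\ref{fa:LB}. It may have algebraicity, and its domain may be finite. Both possibilities arise in the induction.

\subsection{Blocks and depth}

\begin{lemma}\label{lem:normal}
$G$ has a least open subgroup $G^\circ$ of finite index. The domain can be written as $X\sqcup\bigsqcup_{i<k}(Y_i\times\omega)$, with $X$ finite, in such a way that
\[G^\circ=\prod_{i<k}\big(H_i\wr\Sym(\omega)\big)\]
acts trivially on $X$. Here each $H_i\leq\Sym(Y_i)$ is a group in $\KK$ that is constructed in fewer steps than $G$.
\end{lemma}

\begin{proof}
We use induction on the construction of $G$. A group $H\wr\Sym(\omega)$ has no proper open normal subgroup. Indeed, such a subgroup contains the pointwise stabiliser of some $n$ copies of the domain of $H$, and hence of any $n$ copies. The union of these stabilisers is dense. So $G^\circ=G$ for a wreath product. For a direct product, $G^\circ$ is the product of the corresponding subgroups of the factors. Passing to a supergroup of finite index does not change $G^\circ$.
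\end{proof}

We call the sets $Y_i\times\{n\}$ the \emph{blocks of kind $i$}, and identify each of them with $Y_i$. Let $\NN^\circ$ be the normaliser of $G^\circ$ in the symmetric group. It contains $\NN_G$. Since $G^\circ\in\KK$, Facts~\ref{fa:LB} and~\ref{fa:NP}(ii) show that $G^\circ$ has finite index in $\NN^\circ$.

\begin{lemma}\label{lem:blocks}
The set $X$ and the partition into blocks are determined by $G^\circ$. In particular, $\NN^\circ$ preserves them.
\end{lemma}

\begin{proof}
$X$ is the set of fixed points of $G^\circ$. For $x,y\notin X$, consider the following condition: for every finite subset $A$ of the $G^\circ$-orbit of $x$, there is $y'$ such that all pairs $(a,y')$ with $a\in A$ are in the $G^\circ$-orbit of $(x,y)$. If $x$ and $y$ are in different blocks, the condition holds: take $y'$ in the orbit of $y$ and in a block that misses $A$. If they are in the same block, it fails for any $A$ that meets two blocks.
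\end{proof}

The group $H_i$ is the group induced on a block of kind $i$ by its stabiliser in $G^\circ$. So the following is well defined.

\begin{definition}\label{df:depth}
The \emph{depth} of $G$ is $0$ if its domain is finite. Otherwise it is one more than the largest depth of a group $H_i$. The depth of a monadically stable $\aleph_0$-categorical structure is that of its automorphism group.
\end{definition}

\subsection{The upper bound}
For the induction we must classify elements of $\NN^\circ$, and not only those of $G$.

\begin{proposition}\label{prop:upper}
Let $G$ have depth $d\geq1$, and let $G^\circ\leq L\leq\NN^\circ$. Then conjugacy by elements of $L$, as a relation on $\NN^\circ$, is Borel reducible to $F_{d-1}$.
\end{proposition}

\begin{proof}
We use induction on $d$, and first consider $L=G^\circ$.

Let $\sigma\in\NN^\circ$, and let $B$ be a block of kind $i$. Suppose that $B$ lies on a cycle of finite length $\ell$ for the action of $\sigma$ on the blocks. Then $\sigma^\ell$ restricts to a permutation of $B$ that normalises $H_i$, and hence normalises $H_i^\circ$. The \emph{label} of $B$ consists of $i$, $\ell$, and the class of this permutation under conjugation by $H_i$. We attach the following data to $\sigma$:
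\begin{enumerate}[(1)]
\item the coset $\sigma G^\circ$;
\item for each $i$, the number of infinite cycles that contain a block of kind $i$;
\item for each label, the number of blocks that have this label.
\end{enumerate}
All numbers are in $\omega\cup\{\omega\}$. The data are invariant under conjugation by $G^\circ$.

\smallskip
\noindent{\bf Claim.} \emph{If $\sigma$ and $\tau$ have the same data, then they are conjugate by an element of $G^\circ$.}
\smallskip

\noindent Let $B$ be a block on a cycle of $\sigma$, and $B'$ a block on a cycle of $\tau$. Say that they \emph{match} if they have the same label, or if they have the same kind and both cycles are infinite. In this case there is $\gamma\in G^\circ$ with $\gamma B=B'$ which, if the cycles have finite length $\ell$, satisfies $\gamma\sigma^\ell=\tau^\ell\gamma$ on $B$. By (1), each $\tau^j\gamma\sigma^{-j}$ is in $G^\circ$. The restrictions of these elements to the blocks $\sigma^jB$ fit together to a bijection from the union of one cycle onto the union of the other, and this bijection conjugates $\sigma$ to $\tau$. In particular $\sigma^jB$ and $\tau^jB'$ match for all $j$.

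The same applies to two cycles of $\sigma$, or two cycles of $\tau$. So containing matching blocks is an equivalence relation on all these cycles. Each label occurs in just one class, and it occurs the same finite number of times on every cycle of that class. Hence (2) and (3) imply that each class contains equally many cycles of $\sigma$ and of $\tau$. Pair them off, and take the union of the resulting bijections and the identity on $X$. This permutation is in $G^\circ$ by Lemma~\ref{lem:normal}. It conjugates $\sigma$ to $\tau$, because they agree on $X$ by (1). This shows the claim.

\smallskip
If $d=1$, then each $Y_i$ is finite and there are only countably many labels. So the data are coded by a real. Now let $d>1$. If $Y_i$ is infinite, the induction hypothesis applies to $H_i$, with $H_i$ in the role of $L$. So equality of labels is Borel reducible to $F_{d-2}$. The data amount to a countable set of labels, each tagged with its multiplicity, together with finitely many numbers. Hence equality of data is Borel reducible to $F_{d-1}$.

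Finally let $L$ be arbitrary. Let $R$ be conjugacy by $G^\circ$, and let $l_1,\dots,l_n$ represent the cosets of $G^\circ$ in $L$. Then $\sigma$ and $\tau$ are conjugate by an element of $L$ if and only if $\sigma\mathrel{R}l_j\tau l_j^{-1}$ for some $j$. By Fact~\ref{fa:HKL}, $R$ is $\mathbf{\Pi}^0_{d+1}$ in some Polish topology with the same Borel sets. Refine it to a Polish topology from which the $n$ conjugation maps into the old one are continuous. In the new topology, conjugacy by $L$ is a finite union of $\mathbf{\Pi}^0_{d+1}$ sets, and hence is $\mathbf{\Pi}^0_{d+1}$. Another application of Fact~\ref{fa:HKL} completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $G$ have depth $d\geq1$. There is a Borel map $\theta$ from the domain of $F_{d-1}$ to $G^\circ\setminus\{1\}$ such that
\begin{enumerate}[(i)]
\item if $x\mathrel{F_{d-1}}y$, then $\theta(x)$ and $\theta(y)$ are conjugate by an element of $G^\circ$;
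\item if $\theta(x)$ and $\theta(y)$ are conjugate by an element of $\NN^\circ$, then $x\mathrel{F_{d-1}}y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=1$ and $x\in2^\omega$. Choose, in a Borel way, a permutation of $\omega$ whose nontrivial cycles are a transposition and one cycle of length $n+3$ for each $n$ with $x(n)=1$. Let $\theta(x)$ act by this permutation on the second coordinate of $Y_0\times\omega$, and trivially elsewhere. Then (i) is clear, and (ii) follows from Lemma~\ref{lem:blocks}.

Let $d>1$. Choose $i$ such that $H_i$ has depth $d-1$, and let $\theta_i$ be the map given for $H_i$ by induction. Split the blocks of kind $i$ into infinitely many infinite families. For a sequence $x=(x_n)$, let $\theta(x)$ act as $\theta_i(x_n)$ on every block of the $n$-th family, and trivially on the blocks of other kinds. If $x\mathrel{F_{d-1}}y$, then the same $H_i$-conjugacy classes occur in $\theta(x)$ and in $\theta(y)$, each on infinitely many blocks. This gives (i).

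Suppose that $\nu\in\NN^\circ$ conjugates $\theta(x)$ to $\theta(y)$. The blocks of kind $i$ are exactly the blocks on which these two elements act nontrivially. So $\nu$ permutes them, by Lemma~\ref{lem:blocks}. The restriction of $\nu$ to such a block, viewed as a permutation of $Y_i$, normalises $H_i$ and hence $H_i^\circ$. By (ii) for $\theta_i$, every $x_n$ is $F_{d-2}$-equivalent to some $y_{n'}$, and conversely. Thus $x\mathrel{F_{d-1}}y$.
\end{proof}

\begin{theorem}\label{th:stable}
Let $M$ be an infinite monadically stable $\aleph_0$-categorical structure of depth $d$. Then $\sim_G$ is Borel bireducible with $F_{d-1}$. If $G$ has no algebraicity, then so is $\approx_G$.
\end{theorem}

\begin{proof}
We have $G^\circ\leq G\leq\NN_G\leq\NN^\circ$. Apply Proposition~\ref{prop:upper} with $L=G$ and with $L=\NN_G$, together with Proposition~\ref{prop:lower} and Fact~\ref{fa:NP}(iii).
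\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) is immediate from Theorem~\ref{th:main}.

(b) By Theorem~\ref{th:main}, conjugacy is smooth if and only if $M$ is monadically stable of depth $1$. In that case $X$ and the blocks are finite. Since $G$ has no algebraicity, Lemma~\ref{lem:blocks} shows that $X$ is empty and that the blocks are singletons. So $G^\circ$ has the stated form. Conversely, a group with such a subgroup of finite index is in $\KK$ and has depth $1$.

(c) Suppose that $G$ is primitive and $M$ is monadically stable. The finitely many orbits of $G^\circ$ form a $G$-invariant partition, so $G^\circ$ is transitive. Thus $X$ is empty and $k=1$. The blocks form a $G$-invariant partition with infinitely many parts, so they are singletons. Hence $G=\Sym(\omega)$. For any other primitive $G$, Theorem~\ref{th:main}(a) applies.
\end{proof}

\end{document}
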